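\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\renewcommand{\d}{\,{\rm d}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\sinc}{sinc}

\title[Almost Proportional Summands]{Waring's Problem with Almost Proportional Summands Below the Square-Root Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P05, 11P55, 11D75, 11J83}

\begin{document}

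\begin{abstract}
Let $\theta>2$ be real and $X=R^{1/\theta}$. We count representations of $R$ by $x_1^\theta+\cdots+x_s^\theta$, up to a bounded error if $\theta\notin\N$, in which each $x_i$ is within $Y$ of $(\lambda_iR)^{1/\theta}$ for prescribed proportions $\lambda_i$. For equal proportions, representing all large $R$ requires $Y\gg\sqrt X$. We show that for typical proportions the transition takes place instead at the volume bound $Y=X^{(\theta-1)/(s-1)}$, as soon as $s$ exceeds a constant multiple of $\theta^2$. For almost every fixed choice of proportions we prove the expected asymptotic formula for all large $R$ with $Y=X^{(\theta-1)/(s-O(\sqrt s))}$. For large $s$ this exponent is about half of what square-root cancellation would give. Finally, for $0<\gamma<1/2$ and large $s$, the proportions for which $Y=X^\gamma$ does not suffice form a set of Hausdorff dimension exactly $s(1-2\gamma)/(1-\gamma)$.
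\end{abstract}

\maketitle

\section{Introduction}
This article asks how precisely one can prescribe the summands in Waring's problem, for integer and non-integer exponents alike. Fix $\theta>2$ and $s\geq2$. If $\theta\notin\N$, fix $\tau>0$ and let $R$ be a large real number. If $\theta\in\N$, put $\tau=1/2$ and let $R$ be a large integer. Write $X=R^{1/\theta}$, and give the simplex
\[ \cP=\{\bl\in(0,1)^s:\lambda_1+\cdots+\lambda_s=1\} \]
its Lebesgue probability measure. For $\bl\in\cP$ put $\mu_i=\lambda_i^{1/\theta}$, and let $N(R,Y;\bl)$ count the solutions in positive integers of
\begin{equation}\label{eq:main}
|x_1^\theta+\cdots+x_s^\theta-R|<\tau,\qquad \mu_iX-Y<x_i\leq\mu_iX+Y\quad(1\leq i\leq s).
\end{equation}
For $\theta\in\N$ this is Wright's problem of almost proportional summands \cite{Wright34}. The circle method predicts that $N(R,Y;\bl)$ is close to
\[ M(R,Y;\bl)=2\tau\,\mathfrak S(R)\,\mathfrak J(\bl)\,Y^{s-1}X^{1-\theta},\qquad
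\mathfrak J(\bl)=\int_\R\prod_{i=1}^s\frac{\sin(2\pi\theta\mu_i^{\theta-1}\beta)}{\pi\theta\mu_i^{\theta-1}\beta}\d\beta>0. \]
Here $\mathfrak S(R)$ is the singular series of Waring's problem if $\theta\in\N$, and is $1$ otherwise. The prediction exceeds $1$ when $Y$ passes the \emph{volume bound} $X^{(\theta-1)/(s-1)}$.

For equal proportions this prediction is badly wrong. Work of Wright \cite{Wright37} and Daemen \cite{DaemenAA,DaemenBLMS} shows that for $\theta\in\N$ the true threshold for representing all large $R$ has order $\sqrt X$, however large $s$ may be. Bhargava \cite{Bhar} proved the same for $\theta\notin\N$, found the sharp constant, and drew attention to the failure of the volume heuristic. We show that equal proportions are exceptional, and that the heuristic is right in general.

\begin{theorem}\label{thm:all}
For each $\theta>2$ there is a constant $C=C(\theta)$ with the following property. Suppose that $s>C^2$ and
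\[ \frac{\theta-1}{s-C\sqrt s}\leq\gamma\leq\frac12. \]
Then for almost every $\bl\in\cP$ one has $N(R,X^\gamma;\bl)\sim M(R,X^\gamma;\bl)$ as $R\to\infty$. In particular, \eqref{eq:main} is soluble with $Y=X^\gamma$ for every sufficiently large $R$.
\end{theorem}

No exponent below $(\theta-1)/(s-1)$ works for any $\bl$; see Lemma \ref{lem:volume}. The exponent in Theorem \ref{thm:all} is therefore optimal up to a factor $1+O_\theta(s^{-1/2})$. If the exceptional proportions may depend on $R$, we can locate the transition exactly, with far fewer variables.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C_0$ with the following property. Let $\theta>2$, and suppose that $s\geq\theta^2+C_0\theta$ if $\theta\in\N$, and $s\geq C_0\theta^2$ otherwise. Let $Y=Y(R)>0$. Then as $R\to\infty$,
\[ \operatorname{meas}\{\bl\in\cP:N(R,Y;\bl)>0\}\to
\begin{cases}0&\text{if }Y/X^{(\theta-1)/(s-1)}\to0,\\ 1&\text{if }Y/X^{(\theta-1)/(s-1)}\to\infty.\end{cases} \]
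In the second case, if also $Y\leq X^{1/\theta}$, then $N(R,Y;\bl)/M(R,Y;\bl)\to1$ in measure on $\cP$.
\end{theorem}

Our last result describes the range between the typical exponent and the exponent $1/2$. Let $\mathcal E(\gamma)$ be the set of $\bl\in\cP$ such that $N(R,X^\gamma;\bl)=0$ for arbitrarily large $R$.

\begin{theorem}\label{thm:dim}
Let $\theta>2$ and $0<\gamma<1/2$, and let $s$ be sufficiently large in terms of $\theta$ and $\gamma$. Then
\[ \dim_{\rm H}\mathcal E(\gamma)=\frac{1-2\gamma}{1-\gamma}\,s. \]
The set of $\bl$ for which the formula $N(R,X^\gamma;\bl)\sim M(R,X^\gamma;\bl)$ fails has the same dimension.
\end{theorem}

Some comments on these statements are in order. Square-root cancellation in every exponential sum would bound the minor arcs by $Y^{s/2}$, and this is smaller than the main term only when $\gamma>2(\theta-1)/(s-2)$. Theorem \ref{thm:all} passes this barrier by a factor tending to $2$, with no exceptional $R$. In terms of the number of variables, intervals of length $X^\gamma$ require $s\geq(\theta-1)/\gamma+1$, and for almost all proportions $(\theta-1)/\gamma+O_\theta(\gamma^{-1/2})$ variables are enough. We expect that $s>(\theta-1)/\gamma+1$ is enough when $\gamma$ is small, but we have not proved this. Nor do we address the conjecture of \cite{Bhar} that $s>2\theta-1$ suffices for equal proportions at the scale $\sqrt X$, where the best bound we know of is $\theta^2+O(\theta^{3/2})$; see \cite{Bhar2}.

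For $\theta>2$ we know of no earlier result on \eqref{eq:main} that gives solutions with $Y=o(\sqrt X)$. The asymptotic formulae for general proportions due to Wright \cite{Wright34} and to Z.~and F.~Rakhmonov \cite{Rakh} require $Y$ to be a power of $X$ with exponent close to $1$. For quadratic forms, the contrast between the worst point and a typical point is familiar from the work of Sarnak \cite{Sarnak} and Sardari \cite{Sardari}. There the typical point is handled with automorphic forms, which are not available for higher exponents.

Theorem \ref{thm:sharp} is proved by a variance computation, in the spirit of \cite{Sarnak} and of Br\"udern and Dietmann \cite{BD}. For non-integer $\theta$ its mean value estimate adapts the method of Arkhipov and Zhitkov \cite{AZ}, as used in \cite{Poulias,Bhar}, to a pair of inequalities. A variance bound is much too weak to be summed over $R$, so Theorem \ref{thm:all} needs a further idea. We introduce the summands one at a time and follow a high $\ell^m$-norm of the representation function. So long as this function has sparse support, a new summand almost always produces nearly disjoint translates of it (Lemma \ref{lem:spread}). This recalls the flattening of random walks in \cite{BG}, although the only input here is a Weyl-type inequality. We use the lemma twice: first to show that most of the variables represent all but a sparse set of targets correctly, and then to show that the remaining variables avoid this sparse set, whatever the value of $R$.

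We write $e(x)=e^{2\pi ix}$ and $\sinc x=\sin(\pi x)/(\pi x)$. The distance from $x$ to $\Z$ is $\|x\|$, and $\E$ denotes an average over a finite set. Implicit constants may depend on all fixed parameters, including $s$, unless we say otherwise. Section \ref{sec:neg} contains the negative results. Section \ref{sec:prelim} sets up the Davenport--Heilbronn method. Section \ref{sec:avg} bounds the minor arcs in mean square, and Section \ref{sec:all} bounds them for every $R$. Section \ref{sec:maj} treats the major arcs and completes the proofs.

\section{Obstructions to Solubility}\label{sec:neg}

We first check that the volume bound is a true barrier.

\begin{lemma}\label{lem:volume}
Let $s>\theta$ and $\bl\in\cP$. If $c>0$ is small enough, then $N(R,cX^{(\theta-1)/(s-1)};\bl)=0$ for arbitrarily large integers $R$.
\end{lemma}

\begin{proof}
As $X$ runs over $[U,2U]$ with $U$ large, the boxes in \eqref{eq:main} sweep out a tube containing $O(c^{s-1}U^\theta)$ lattice points, with a constant independent of $c$. Each point is a solution for $O(1)$ integers $R$, and there are $\gg U^\theta$ integers $R$ in this range.
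\end{proof}

The second obstruction comes from rational approximations to the normal vector. Put
\[ \zeta_i=(\mu_i/\mu_s)^{\theta-1},\qquad\bz=(\zeta_1,\ldots,\zeta_{s-1}). \]
The map $\bl\mapsto\bz$ is a diffeomorphism from $\cP$ onto $(0,\infty)^{s-1}$. Let $\mathcal W(v)$ be the set of $\bl$ such that $\max_i\|q\zeta_i\|\leq q^{-v}$ for infinitely many $q\in\N$. Jarn\'{\i}k's theorem \cite{Jarnik} gives
\begin{equation}\label{eq:jarnik}
\dim_{\rm H}\mathcal W(v)=\frac{s}{1+v}\qquad\Big(v>\frac1{s-1}\Big).
\end{equation}
The next argument extends the one used for equal proportions in \cite{Wright37,Bhar}.

\begin{lemma}\label{lem:holes}
If $0<\gamma<1/2$ and $v>\gamma/(1-2\gamma)$, then $\mathcal W(v)\subseteq\mathcal E(\gamma)$.
\end{lemma}

\begin{proof}
Choose $\nu$ with $\gamma/v<\nu<1-2\gamma$. Let $q$ be large, and let $n_i$ be integers with $n_s=q$ and $|q\zeta_i-n_i|\leq q^{-v}$. Consider integers $R$ for which $q^{1/\nu}\leq X\leq2q^{1/\nu}$. If $x_i=\mu_iX+z_i$ solves \eqref{eq:main} with $Y=X^\gamma$, then Taylor's theorem gives $\sum_{i\leq s}\zeta_iz_i\ll Y^2/X$. Hence
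\[ \Big\|X\sum_{i=1}^sn_i\mu_i\Big\|\leq\Big|\sum_{i=1}^sn_iz_i\Big|\ll qY^2X^{-1}+q^{-v}Y=o(1). \]
Now $\sum n_i\mu_i\asymp q$. As $R$ runs through its range, $X\sum n_i\mu_i$ crosses an interval of length greater than $1$ in steps of size $O(qX^{1-\theta})=o(1)$. For some $R$ it is at distance at least $1/4$ from $\Z$, and this $R$ has no representation.
\end{proof}

Letting $v$ decrease to $\gamma/(1-2\gamma)$ in \eqref{eq:jarnik} proves the lower bound in Theorem \ref{thm:dim}.

\section{Preliminaries and the Davenport--Heilbronn Method}\label{sec:prelim}

Fix $0<\delta<1/4$. Let $P$ be a large integer, and $H$ an integer with $P^{1/s}\leq H\leq P^{1/2}$. Eventually we shall have $P\asymp X$ and $H\sim Y$. Put
\begin{gather*}
\cI=\Z\cap(\delta P,P],\qquad\cH=\Z\cap[-2H,2H],\qquad T=HP^{\theta-1},\qquad Q=H^{1/4},\\
d=\lceil3\theta\rceil+3\leq5\theta,\qquad\sigma=(1000\theta^2)^{-1},\qquad w(\alpha)=(1+\alpha^2)^{-1}.
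\end{gather*}
Fix a smooth even function $\chi:\R\to[0,1]$ supported in $[-2,2]$. If $\theta\notin\N$, let $\psi(u)=\chi(u/\tau)$, let $K$ be the Fourier transform of $\psi$, and call every real $u$ \emph{admissible}. If $\theta\in\N$, let $\psi$ and $K$ be the indicator functions of $\{0\}$ and $[-1/2,1/2)$, and call $u$ admissible when $u\in\Z$. In both cases $K$ decays faster than any power, and $\psi(u)=\int e(\alpha u)K(\alpha)\d\alpha$ for admissible $u$.

For $\xi\in\cI$ define the normalized sum
\[ f(\alpha;\xi)=\frac1H\sum_{y\in\cH}\chi(y/H)e\big(\alpha(\xi+y)^\theta\big)\ll1. \]
Given centers $\bxi\in\cI^s$, a set $I\subseteq\{1,\ldots,s\}$ and a measurable $\Omega\subseteq\R$, put
\[ F_I(\alpha)=\prod_{i\in I}f(\alpha;\xi_i),\qquad D_I(u;\Omega)=T\int_\Omega F_I(\alpha)e(-\alpha u)K(\alpha)\d\alpha\qquad(u\in\R). \]
We drop the subscript when $I=\{1,\ldots,s\}$. For admissible $u$ one has
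\begin{equation}\label{eq:count}
D_I(u;\R)=TH^{-|I|}\sum_{\mathbf y\in\cH^I}\psi\Big(\sum_{i\in I}(\xi_i+y_i)^\theta-u\Big)\prod_{i\in I}\chi(y_i/H).
\end{equation}
If $I$ and $J$ are disjoint, expanding $F_J$ shows that
\begin{equation}\label{eq:conv}
|D_{I\cup J}(u;\Omega)|\leq H^{-|J|}\sum_{\mathbf y\in\cH^J}\Big|D_I\Big(u-\sum_{j\in J}(\xi_j+y_j)^\theta;\Omega\Big)\Big|.
\end{equation}

If $\theta\notin\N$, let $\mathfrak U=[-P,P]$ and $\fM=[-Q/T,Q/T]$. If $\theta\in\N$, let $\mathfrak U=[-1/2,1/2)$, and let $\fM$ consist of those $\alpha\in\mathfrak U$ with $\|q\alpha\|\leq Q/T$ for some positive integer $q\leq Q$. These are the major arcs. The minor arcs are $\fm=\mathfrak U\setminus\fM$ and the trivial arcs are $\mathfrak t=\R\setminus\mathfrak U$. From the decay of $K$ and the measure of $\fM$ we obtain
\begin{equation}\label{eq:triv}
D_I(u;\mathfrak t)\ll P^{-1},\qquad D_I(u;\fM)\ll Q^2.
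\end{equation}

We need three standard tools. The first converts mean values into counts.

\begin{lemma}\label{lem:fejer}
Let $n\in\{1,2\}$, let $(\mathbf t_a)$ be a finite family in $\R^n$, and let $|c_a|\leq1$. Then
\[ \int_{\R^n}\Big|\sum_ac_ae(\boldsymbol\alpha\cdot\mathbf t_a)\Big|^2\prod_{i=1}^nw(\alpha_i)\d\boldsymbol\alpha\ll\#\{(a,b):|\mathbf t_a-\mathbf t_b|_\infty<1\}. \]
\end{lemma}

\begin{proof}
One has $w(\alpha)\ll\sinc^2\alpha+\sinc^2(\alpha+1/2)$. The Fourier transform of this majorant is bounded and vanishes outside $(-1,1)$.
\end{proof}

\begin{lemma}\label{lem:baker}
Let $k\geq3$ and $\epsilon>0$, let $L$ be large, and let $1\leq W\leq L^{1/(2k^2)}$. If
\[ \Big|\sum_{1\leq y\leq L}e(a_1y+\cdots+a_ky^k)\Big|\geq L/W, \]
then there is a positive integer $q\leq W^kL^\epsilon$ with $\|qa_j\|\leq W^kL^{\epsilon-j}$ for $1\leq j\leq k$.
\end{lemma}

\begin{proof}
This follows from Theorem 4 of Baker \cite{Baker}.
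\end{proof}

The third is Vinogradov's mean value theorem \cite{BDG,Wooley} above the critical exponent. If $k\geq3$ and $2r=k(k+1)+2$, then uniformly in $p_1,\ldots,p_k$,
\begin{equation}\label{eq:vmvt}
\#\Big\{\mathbf z\in(\Z\cap[1,L])^{2r}:\sum_{i=1}^r(z_i^j-z_{r+i}^j)=p_j\ \ (1\leq j\leq k)\Big\}\ll L^{2r-k(k+1)/2}.
\end{equation}

\section{Minor Arc Bounds in Mean Square}\label{sec:avg}

Averaging over the centers produces the long sums
\[ S_{y,y'}(\alpha,\beta)=\E_{\xi\in\cI}\,e\big(\alpha(\xi+y)^\theta-\beta(\xi+y')^\theta\big)\qquad(y,y'\in\cH). \]
Throughout this section $h=y-y'$.

\subsection{Weyl-type bounds}

\begin{lemma}\label{lem:weyl}
{\rm (a)} Let $\theta\notin\N$ and $|\alpha|,|\beta|\leq P$, and put $Z=|\alpha-\beta|P^\theta+|\beta h|P^{\theta-1}$. Then
\[ S_{y,y'}(\alpha,\beta)\ll P^{-2\sigma}+(1+Z)^{-1/9}. \]
{\rm (b)} Let $\theta\in\N$, $\epsilon>0$ and $1\leq W\leq P^\sigma$. If $|S_{y,y'}(\beta,\beta)|\geq1/W$, then $\|q\theta h\beta\|\leq W^\theta P^{1-\theta+\epsilon}$ for some positive integer $q\leq W^\theta P^\epsilon$.
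\end{lemma}

\begin{proof}
In (b) the phase is a polynomial of degree at most $\theta-1$ in which $\xi^{\theta-1}$ has coefficient $\theta h\beta$, and Lemma \ref{lem:baker} applies with $k=\theta$.

For (a) we may assume that $1\leq Z\leq3P^{\theta+1}$. Let $g(x)=\alpha x^\theta-\beta(x-h)^\theta$ on $[\delta P/2,2P]$. For fixed $j\geq2$,
\[ g^{(j)}(x)=j!\binom\theta jx^{\theta-j}B(x),\qquad B(x)=\alpha-\beta+\beta\big(1-(1-h/x)^{\theta-j}\big), \]
so $g^{(j)}(x)\ll ZP^{-j}$. If $|\alpha-\beta|$ exceeds a large multiple of $|\beta h|/P$, then $|B|\gg ZP^{-\theta}$ everywhere. If not, then $B'$ has constant sign and $|B'|\gg ZP^{-\theta-1}$, because $\theta\neq j$. In either case, for $0<\varrho\leq1$,
\begin{equation}\label{eq:deriv}
\varrho ZP^{-j}\ll|g^{(j)}(x)|\ll ZP^{-j}
\end{equation}
outside an interval of length $O(\varrho P)$.

If $Z\leq P^{3/2}$, take $j=2$ and $\varrho=Z^{-1/9}$. The second derivative test \cite[Theorem 2.2]{GK} gives
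\[ S_{y,y'}(\alpha,\beta)\ll\varrho+(Z/\varrho)^{1/2}P^{-1}+(\varrho Z)^{-1/2}\ll Z^{-1/9}. \]
If $Z>P^{3/2}$, choose $j$ with $P^{-3/2}<ZP^{-j}\leq P^{-1/2}$, so that $3\leq j\leq d$, and take $\varrho=P^{-1/10}$. After discarding $O(P^{9/10})$ terms, split the sum into blocks $(U,U+L]$ on which \eqref{eq:deriv} holds, with $L=\lfloor P^{2/3}\rfloor$. On a block, $g$ differs from its Taylor polynomial of degree $d$ by $O(P^{-1/3})$. If the block contributed more than $LP^{-2\sigma}$, then Lemma \ref{lem:baker} would give $q\leq P^{1/10}$ with
\[ \|qg^{(j)}(U)/j!\|\leq P^{1/10}L^{-3}\ll P^{-19/10}. \]
This is impossible, since $P^{-8/5}\ll|qg^{(j)}(U)|\ll P^{-2/5}$ by \eqref{eq:deriv}.
\end{proof}

\begin{lemma}\label{lem:avweyl}
If $H\leq P^{1/\theta}$ and $\beta\in\fm$, then $\E_{y,y'\in\cH}|S_{y,y'}(\beta,\beta)|\ll H^{-\sigma\theta}$.
\end{lemma}

\begin{proof}
If $\theta\notin\N$, then $Z\geq Q|h|/H$, and Lemma \ref{lem:weyl}(a) bounds the average by $O(H^{-1}+P^{-2\sigma}+Q^{-1/9})$, which suffices.

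Let $\theta\in\N$, $W=H^{\sigma\theta}$ and $V=H^{1/500}$, and suppose that the average exceeds $3/W$. Then $|S_{y,y'}(\beta,\beta)|\geq1/W$ for $\gg H^2/W$ pairs with $y\neq y'$. By Lemma \ref{lem:weyl}(b) there are $\gg H/V$ integers $h\in[1,4H]$, each with some $q_h\leq V$, such that $n_h=\theta q_hh$ satisfies $|n_h\beta-a_h|\leq VP^{1-\theta}$ for an integer $a_h$. The $n_h$ are $O(HV)$ and take $\gg H/V^2$ distinct values. Since
\[ n_ha_{h'}-n_{h'}a_h\ll HV^2P^{1-\theta}=o(1), \]
all the fractions $a_h/n_h$ equal a single reduced fraction $a/q$. Thus every $n_h$ is a multiple of $q$, which forces $q\ll V^3$. The largest one satisfies $n_h/q\gg H/V^2$, which forces $|q\beta-a|\ll V^3/T$. Hence $\beta\in\fM$, a contradiction.
\end{proof}

\subsection{Mean value estimates}
Put $s_1=\theta(\theta+1)+2$ if $\theta\in\N$, and $s_1=d(d+1)+2+\lceil6/\sigma\rceil$ otherwise.

\begin{lemma}\label{lem:mean}
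Uniformly for $y\neq y'$ and $\beta_0\in\mathfrak U$, one has
\begin{align}
\int_{\mathfrak U}|S_{y,y}(\alpha,\beta_0)|^{s_1}w(\alpha)\d\alpha&\ll P^{-\theta},\label{eq:mv1}\\
\iint_{\mathfrak U^2}|S_{y,y'}(\alpha,\beta)|^{s_1}w(\alpha)w(\beta)\d\alpha\d\beta&\ll P^{1-2\theta}.\label{eq:mv2}
\end{align}
\end{lemma}

\begin{proof}
We write $\sum\pm$ for a sum with $r$ plus signs and $r$ minus signs. First let $\theta=k\in\N$ and $2r=s_1$. By Lemma \ref{lem:fejer}, the integral in \eqref{eq:mv2} is $\ll P^{-2r}$ times the number of solutions of $\sum\pm x_i^k=\sum\pm(x_i-h)^k=0$ with $1\leq x_i\leq2P$. In terms of $p_j=\sum\pm x_i^j$, these equations say that $p_k=0$ and determine $p_{k-1}$ from $p_1,\ldots,p_{k-2}$. Summing \eqref{eq:vmvt} over the latter gives \eqref{eq:mv2}. For \eqref{eq:mv1} only the first equation is present, and we sum over $p_{k-1}$ as well.

Now let $\theta\notin\N$ and $2r=d(d+1)+2$. Lemma \ref{lem:weyl}(a) implies that
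\[ |S_{y,y'}|^{s_1}\ll P^{-12}|S_{y,y'}|^{2r}+(1+Z)^{-3}, \]
also when $y=y'$. The last term makes an acceptable contribution to both integrals. It therefore suffices to show that, with $2r$ in place of $s_1$, the integrals are $O(P^{6-\theta})$ and $O(P^{12-2\theta})$ respectively.

Consider the second. Split $\cI$ into blocks of between $L$ and $2L$ consecutive integers, where $L=\lfloor P^{1/2}\rfloor$. By convexity we may replace the average over $\cI$ by the average over one block, on which $\xi+y=U+z$ with $1\leq z\leq2L$. Put
\[ \phi(x)=x^\theta,\qquad\phi_h(x)=\frac{x^\theta-(x-h)^\theta}h,\qquad\mathbf v_j=\frac1{j!}\big(\phi^{(j)}(U),\phi_h^{(j)}(U)\big). \]
Lemma \ref{lem:fejer} leaves us to count $\mathbf z$ with $|\sum\pm\phi(U+z_i)|<1$ and $|\sum\pm\phi_h(U+z_i)|<2$. By Taylor's theorem, the vector of power sums $p_j=\sum\pm z_i^j$ then lies in
\[ \mathcal A=\Big\{\mathbf p\in\Z^d:|p_j|\leq r(2L)^j,\ \Big|\sum_jp_j\mathbf v_j\Big|_\infty\leq3\Big\}. \]
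By \eqref{eq:vmvt}, the integral is $\ll|\mathcal A|L^{-d(d+1)/2}$.

For a small constant $c>0$, let $\mathcal B$ consist of the $\mathbf b\in\Z^d$ with $0\leq b_j\leq cP^2$ for $4\leq j\leq\theta-2$, and $b_j=0$ for all other $j$. Then $|\mathcal B|\gg P^{2\theta-12}$. We claim that the translates $\mathcal A+\mathbf b$ are disjoint. Indeed,
\[ \mathbf v_j=\binom\theta jU^{\theta-j}(1,c_j/U),\qquad c_j=\theta-j+O(H/P). \]
Let $\mathbf b\neq\mathbf0$ be a difference of two elements of $\mathcal B$, and let $j$ be least with $b_j\neq0$. The linear form $\mathcal L(x_1,x_2)=Ux_2-c_{j+1}x_1$ satisfies
\[ |\mathcal L(\mathbf v_j)|\asymp P^{\theta-j},\qquad\mathcal L(\mathbf v_{j+1})=0,\qquad\mathcal L(\mathbf v_i)\ll P^{\theta-j-2}\quad(i\geq j+2). \]
For small $c$ it follows that $|\mathcal L(\sum b_i\mathbf v_i)|\gg P^{\theta-j}\geq P^2$. Hence $|\sum b_i\mathbf v_i|_\infty\gg P$, which proves the claim. All the translates lie in a box $p_j\ll L^j$, so $|\mathcal A||\mathcal B|\ll L^{d(d+1)/2}$, as required.

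For the first integral only the condition on $\phi$ is present. The same argument applies with $cP$ in place of $cP^2$ and $\mathcal L(x_1,x_2)=x_1$, and now $|\mathcal B|\gg P^{\theta-6}$.
\end{proof}

\subsection{Bounds on the minor arcs}

\begin{lemma}\label{lem:variance}
If $H\leq P^{1/\theta}$ and $s\geq s_1+4000\theta$, then uniformly in $u$,
\[ \sum_{\bxi\in\cI^s}|D(u;\fm)|^2\ll P^{s-1}H\big(P^{\theta-1}H^{1-s}+H^{-1}\big). \]
\end{lemma}

\begin{proof}
Let
\[ G(\alpha,\beta)=\E_{\xi\in\cI}f(\alpha;\xi)\overline{f(\beta;\xi)}=H^{-2}\sum_{y,y'\in\cH}\chi(y/H)\chi(y'/H)S_{y,y'}(\alpha,\beta). \]
Expanding the square, we bound the sum in the lemma by a multiple of
\[ P^sT^2\iint_{\fm^2}|G(\alpha,\beta)|^sw(\alpha)w(\beta)\d\alpha\d\beta. \]
Write $G=G_0+G_1$, where $G_0$ collects the terms with $y=y'$, so that $|G|^s\ll|G_0|^s+|G_1|^s$. By H\"older's inequality and \eqref{eq:mv1}, $G_0$ contributes $O(H^{-s}P^{-\theta})$ to the integral. For $\beta\in\fm$, Cauchy's inequality and Lemma \ref{lem:avweyl} give
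\[ G_1(\alpha,\beta)\ll G(\beta,\beta)^{1/2}+H^{-1}\ll H^{-\sigma\theta/2}. \]
Thus $|G_1|^s\ll H^{-2}|G_1|^{s_1}$, and by H\"older's inequality and \eqref{eq:mv2}, $G_1$ contributes $O(H^{-2}P^{1-2\theta})$. The lemma follows on recalling that $T=HP^{\theta-1}$.
\end{proof}

\section{Minor Arc Bounds for Every $R$}\label{sec:all}

In this section we fix $\gamma\in(1/s,1/2]$ and $\omega\in(0,1/20]$. We let $\bmu$ be any point of $[2\delta,1]^s$, and we take
\[ H=\lfloor P^\gamma\rfloor,\qquad\xi_i=\lfloor\mu_iP\rfloor. \]

\subsection{Resonant proportions}
For $l\in\{1,2\}$, let $\cR_l(H)$ be the set of $\bmu$ for which there are a non-zero $a\in\{\theta-1,\ldots,\theta-d\}$ and a real $t$, with $H^{-2\omega}\leq|t|\leq2H^{1/\gamma-l}$, such that
\begin{equation}\label{eq:res}
\min_{1\leq q\leq H^\omega}\|qt\mu_i^a\|\leq H^{3\omega-l}\quad\text{for at least }(1-\omega)s\text{ indices }i.
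\end{equation}

\begin{lemma}\label{lem:resmeas}
The $H^{-1/\gamma}$-neighborhood of $\cR_l(H)$ in $\R^s$ has measure $O(H^{1/\gamma-(l-8\omega)s})$.
\end{lemma}

\begin{proof}
A point of the neighborhood satisfies \eqref{eq:res}, with the bound doubled, for some $t$ in a fixed $H^{-l}$-net of the permitted range. This net has $O(H^{1/\gamma})$ points. For given $t$, $a$ and $q$, the inequality confines $\mu_i$ to a set of measure $\ll H^{3\omega-l}(1+|t|^{-1})\ll H^{5\omega-l}$. Summing over $q$ gives $O(H^{6\omega-l})$ for each index, and $(l-6\omega)(1-\omega)\geq l-8\omega$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $\bmu\notin\cR_l(H)$ and $\alpha\in\mathfrak U$. Suppose that $|f(\alpha;\xi_i)|>H^{-\omega\sigma}$ for at least $(1-\omega)s$ indices $i$. Then there are integers $a_0$ and $1\leq q_0\leq H^\omega$ with
\[ q_0\alpha-a_0\ll H^{2\omega-l}P^{l-\theta}, \]
where $q_0=1$ and $a_0=0$ if $\theta\notin\N$. In particular, if $l=1$ then $\alpha\in\fM$.
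\end{lemma}

\begin{proof}
Let $i$ be one of these indices. On $\cH$, the phase $\alpha(\xi_i+y)^\theta$ is within $O(P^{-1})$ of its Taylor polynomial of degree $d$. By partial summation, the sum of this polynomial phase over $1\leq\pm y\leq L$ is $\gg H^{1-\omega\sigma}$ for some sign and some $L\leq2H$. Lemma \ref{lem:baker} then gives $q_i\leq H^\omega$ with
\[ \Big\|q_i\alpha\binom\theta j\xi_i^{\theta-j}\Big\|\leq H^{\omega-j}\qquad(1\leq j\leq d). \]
If $\theta\notin\N$, put $\beta=\alpha$ and $j_0=\lceil\theta\rceil+2$. If $\theta\in\N$, put $j_0=\theta-1$, let $q_0$ be one of the $q_i$, and use the case $j=\theta$ to choose $\beta=q_0\alpha-a_0$ with $|\beta|\leq H^{\omega-\theta}$. In both cases, writing $t_j=\beta\binom\theta jP^{\theta-j}$, we have $|t_{j_0}|\leq PH^{-2}$ and
\begin{equation}\label{eq:tj}
\|q_it_j(\xi_i/P)^{\theta-j}\|\leq H^{2\omega-j}\qquad(1\leq j\leq j_0).
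\end{equation}

Suppose that $l\leq j\leq j_0$ and $|t_j|\leq PH^{-l}$. Since $\xi_i/P=\mu_i+O(1/P)$, it follows from \eqref{eq:tj} that \eqref{eq:res} holds with $t=t_j$ and $a=\theta-j$. As $\bmu\notin\cR_l(H)$, we must have $|t_j|<H^{-2\omega}$. The number in \eqref{eq:tj} is then $o(1)$, so its nearest integer is $0$, and $t_j\ll H^{2\omega-j}$. If $j>l$, we deduce that $t_{j-1}\ll PH^{2\omega-l-1}$, and the argument may be repeated with $j-1$. By descent, $t_l\ll H^{2\omega-l}$, which is the assertion.
\end{proof}

\subsection{Adding one summand at a time}
For a finitely supported $g:\Z\to[0,\infty)$ we write $\|g\|_p$ for its $\ell^p$-norm.

\begin{lemma}\label{lem:expand}
Let $y\neq y'$ lie in $\cH$, let $1\leq W\leq P^\sigma$, and suppose that $g\geq0$ is supported on $L$ integers. Then
\[ \E_{\xi\in\cI}\sum_{n\in\Z}g\big(n-\lfloor(\xi+y)^\theta\rfloor\big)g\big(n-\lfloor(\xi+y')^\theta\rfloor\big)\ll\big(W^{-1}+LW^{5\theta}HP^{1-\theta}\big)\|g\|_2^2. \]
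\end{lemma}

\begin{proof}
Put $t=(\xi+y)^\theta-(\xi+y')^\theta$. The inner sum is at most the sum of $g(a)g(b)$ over $|b-a-t|<1$. Majorize this condition by a multiple of $\sinc^2((b-a-t)/2)$. Fourier inversion then bounds the average by a multiple of
\[ \int_{-1/2}^{1/2}\Big|\sum_ng(n)e(\alpha n)\Big|^2|S_{y,y'}(\alpha,\alpha)|\d\alpha. \]
The set where $|S_{y,y'}|<1/W$ contributes at most $W^{-1}\|g\|_2^2$, by Parseval's identity. By the relevant part of Lemma \ref{lem:weyl}, its complement has measure $O(W^{5\theta}HP^{1-\theta})$. There the integrand is at most $\|g\|_1^2\leq L\|g\|_2^2$.
\end{proof}

The following lemma is the key to Theorem \ref{thm:all}. Put $m=\lceil\sqrt s\,\rceil$.

\begin{lemma}\label{lem:spread}
Suppose that $P^{\theta-1}\leq H^s$ and $H^{3m}\leq P^\sigma$. Let $J\subseteq\{1,\ldots,s\}$ and $E\subseteq\Z$ satisfy
\begin{equation}\label{eq:sparse}
|E|\,H^{|J|+20\theta m}\leq P^{\theta-1}.
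\end{equation}
Then for all but a proportion $O(P^{-2})$ of the centers $(\xi_j)\in\cI^J$, one has
\[ \max_{n\in\Z}\ \#\Big\{\mathbf y\in\cH^J:n-\sum_{j\in J}\lfloor(\xi_j+y_j)^\theta\rfloor\in E\Big\}\ll H^{3m}. \]
The implicit constants do not depend on $E$.
\end{lemma}

\begin{proof}
We may take $J=\{1,\ldots,r\}$. Choose the $\xi_j$ independently and uniformly from $\cI$. Let $g_0$ be the indicator function of $E$, and put
\[ g_j(n)=\sum_{y\in\cH}g_{j-1}\big(n-\lfloor(\xi_j+y)^\theta\rfloor\big). \]
We must bound $\|g_r\|_\infty$. By \eqref{eq:sparse}, each $g_j$ is supported on $O(P^{\theta-1}H^{-20\theta m})$ integers.

A sum of non-negative numbers $a_y$, for $y\in\cH$, is at most the largest of them plus $4H$ times the second largest. Hence
\[ \Big(\sum_ya_y\Big)^m\ll\sum_ya_y^m+H^m\sum_{y\neq y'}(a_ya_{y'})^{m/2}. \]
Apply this to $g_j(n)$ and sum over $n$. We find that $\|g_j\|_m^m\ll H\|g_{j-1}\|_m^m+Z_j$, where $Z_j\geq0$ is the contribution of the terms with $y\neq y'$. Fix $\xi_1,\ldots,\xi_{j-1}$. Lemma \ref{lem:expand}, with $g=g_{j-1}^{m/2}$ and $W=H^{3m}$, gives
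\[ \E_{\xi_j}Z_j\ll H^{m+2}\big(H^{-3m}+H^{1-5\theta m}\big)\|g_{j-1}\|_m^m\ll H^{1-m}\|g_{j-1}\|_m^m. \]
Say that step $j$ \emph{fails} if $Z_j>H\|g_{j-1}\|_m^m$. By Markov's inequality this has probability $O(H^{-m})$, whatever the earlier centers are. The probability that $2m$ or more steps fail is therefore
\[ \ll H^{-2m^2}\leq H^{-2s}\leq P^{-2}. \]

A step that does not fail multiplies the $\ell^m$-norm by $O(H^{1/m})$, and any step multiplies it by $O(H)$. If fewer than $2m$ steps fail, then
\[ \|g_r\|_\infty\leq\|g_r\|_m\ll(|E|H^r)^{1/m}H^{2m}\leq H^{s/m+2m}\leq H^{3m}.\qedhere \]
\end{proof}

\subsection{Bounds for almost all proportions}

\begin{lemma}\label{lem:ae}
There is $C_1=C_1(\theta)$ with the following property. If $s>C_1^2$ and $(\theta-1)/(s-C_1\sqrt s)\leq\gamma\leq1/2$, then for almost every $\bmu\in[2\delta,1]^s$ and all large $P$, one has $D(u;\fm)\ll H^{-1}$ uniformly for admissible $u$.
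\end{lemma}

\begin{proof}
Take $\omega=(\theta-2)/(20\theta)$ and $n_*=(\theta-1)/\gamma$. Then $n_*\leq s-C_1\sqrt s$ and $H^{n_*}\leq P^{\theta-1}\ll H^{n_*}$. By enlarging $C_1$ we may assume that $s$ is large in terms of $\theta$. Since $1/\gamma\leq s/(\theta-1)\leq(1-20\omega)s$, Lemma \ref{lem:resmeas} shows that $\cR_1(H)$ has measure $O(H^{-2})$. By the Borel--Cantelli lemma, we may assume that $\bmu\notin\cR_1(H)$ for all large $H$. Lemma \ref{lem:descent} then shows that
\begin{equation}\label{eq:many}
\#\{i:|f(\alpha;\xi_i)|\leq H^{-\omega\sigma}\}>\omega s\qquad(\alpha\in\fm).
\end{equation}
Thus $D(u;\fm)\ll TH^{-\omega^2\sigma s}$, which is enough if $n_*\leq\omega^2\sigma s-2$.

Suppose from now on that $n_*>\omega^2\sigma s-2$. Define
\begin{gather*}
n_0=\lfloor n_*-20\theta m\rfloor,\qquad b=\lceil23\theta m\rceil,\qquad n_2=b+3m+1,\\
n_1=\big\lceil(b+n_2+20\theta m+4)/(2\omega\sigma)\big\rceil.
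\end{gather*}
Each of $b$, $n_1$, $n_2$ is at most $\sqrt s$ times a constant depending only on $\theta$. So if $C_1$ is large enough, then
\[ n_0\geq1,\qquad n_1+n_2\leq\omega s,\qquad n_0+n_1+n_2\leq s,\qquad3m\gamma\leq\sigma. \]
In particular Lemma \ref{lem:spread} is available. A set comprising a proportion $O(P^{-2})$ of $\cI^s$ corresponds to a set of $\bmu$ of measure $O(P^{-2})$. By the Borel--Cantelli lemma, we may therefore discard a bounded number of such sets for each $P$.

Let $J$ consist of the last $n_2$ indices and $I$ of the others. We first apply Lemma \ref{lem:spread}, with $E=\{0\}$, to every $I'\subseteq I$ with $|I'|=n_0$. It shows that a unit interval contains $\sum_{i\in I'}(\xi_i+y_i)^\theta$ for only $O(H^{3m})$ choices of $\mathbf y\in\cH^{I'}$. Since $TH^{3m-n_0}\ll H^b$, it follows from Lemma \ref{lem:fejer}, \eqref{eq:count} and \eqref{eq:triv} that
\begin{equation}\label{eq:crude}
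T\int_\R|F_{I'}(\alpha)|^2w(\alpha)\d\alpha\ll H^b,\qquad D_I(u;\fm)\ll H^b\quad(u\text{ admissible}).
\end{equation}

Next we show that $D_I(u;\fm)$ is rarely large. For $\alpha\in\fm$, at least $n_1$ of the indices in \eqref{eq:many} lie in $I$, and after removing $n_1$ of them at least $n_0$ indices of $I$ remain. Hence
\[ |F_I(\alpha)|^2\ll H^{-2\omega\sigma n_1}\sum_{I'}|F_{I'}(\alpha)|^2. \]
Write $\Psi(u)=D_I(u;\fm)$ for real $u$. Plancherel's theorem and \eqref{eq:crude} give
\[ \sum_{n\in\Z}\sup_{[n,n+1]}|\Psi|^2\ll\int_\R\big(|\Psi|^2+|\Psi'|^2\big)\d u\ll T^2\int_\fm|F_I|^2w\d\alpha\ll TH^{b-2\omega\sigma n_1}. \]
Let $E$ be the set of integers within distance $s+1$ of a real $u$ with $|\Psi(u)|>H^{-1}$. Then
\[ |E|\ll TH^{b+2-2\omega\sigma n_1}\leq P^{\theta-1}H^{-n_2-20\theta m-1}, \]
so \eqref{eq:sparse} holds for large $P$.

The set $E$ depends only on the centers $\xi_i$ with $i\in I$. For each choice of these for which \eqref{eq:sparse} holds, we apply Lemma \ref{lem:spread} to $E$ and $J$, and discard the exceptional centers $(\xi_j)_{j\in J}$. Now let $u$ be any admissible number. If $|\Psi(u-\sum_{j\in J}(\xi_j+y_j)^\theta)|>H^{-1}$, then $\lfloor u\rfloor-\sum_{j\in J}\lfloor(\xi_j+y_j)^\theta\rfloor\in E$, and this happens for $O(H^{3m})$ choices of $\mathbf y$. By \eqref{eq:conv} and \eqref{eq:crude},
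\[ D(u;\fm)\ll H^{-1}+H^{-n_2}H^{3m}H^b\ll H^{-1}.\qedhere \]
\end{proof}

\subsection{Bounds outside a set of small dimension}
Let $\cP_\delta$ be the set of $\bl\in\cP$ with $\mu_i\geq4\delta$ for all $i$.

\begin{lemma}\label{lem:dim}
Let $0<\gamma<1/2$ and $\Delta=(1-2\gamma)/(1-\gamma)$, and let $s$ be large in terms of $\theta$ and $\gamma$. For all $\bl\in\cP_\delta$ outside a set of Hausdorff dimension at most $\Delta s$, one has $D(u;\fm)\to0$ uniformly in $u$ as $P\to\infty$.
\end{lemma}

\begin{proof}
Take $\omega=\gamma\Delta/20$ and fix $0<\epsilon<\omega$. Let $\ell_1\leq\ell_2$ be the first two successive minima of $\Z^s$ for the norm
\[ |\mathbf n|_*=\max\Big\{H^2P^{-1}|n_s|,\ H\max_{i<s}|n_i-n_s\zeta_i|\Big\}. \]
We first show that $T\int_\fm|FK|\d\alpha\ll H^{-\epsilon}$, provided that
\begin{equation}\label{eq:three}
\bmu\notin\cR_2(H),\qquad\ell_1\geq H^{2\epsilon},\qquad\ell_2\geq H^{3\omega}.
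\end{equation}

We may ignore those $\alpha$ with $F(\alpha)\ll T^{-2}$. As $s$ is large, Lemma \ref{lem:descent} allows us to assume that $\alpha=a/q+\beta$ with $(a,q)=1$ and
\[ \Theta:=q(1+|\beta|P^{\theta-2}H^2)\ll H^{2\omega}, \]
where $a/q=0/1$ if $\theta\notin\N$. Poisson summation gives
\[ f(\alpha;\xi_i)=\sum_{n\in\Z}c(n)\int_\R\chi(z)e(\varphi_n(z))\d z,\qquad\varphi_n(z)=\beta(\xi_i+Hz)^\theta-nHz/q. \]
Here $c(n)=\E_{y\bmod q}\,e((a(\xi_i+y)^\theta+ny)/q)\ll q^{-1/(2\theta)}$, by \cite[Theorem 7.1]{Vaughan}. Put $t=\theta q\beta P^{\theta-1}$, so that $t\ll\Theta PH^{-2}$. On the support of $\chi$,
\[ \varphi_n'(z)=\frac Hq\big(t\mu_i^{\theta-1}-n+O(\Theta/H)\big),\qquad|\varphi_n''(z)|\asymp|\beta|P^{\theta-2}H^2, \]
and each higher derivative is $O(\Theta/q)$. Repeated integration by parts shows that the terms with $|t\mu_i^{\theta-1}-n|>\Theta H^{\epsilon-1}$ contribute $O(T^{-2})$ in total. At most one term remains, and its integral is $O((\Theta/q)^{-1/2})$ by van der Corput's lemma. We may thus assume that $F(\alpha)\ll\Theta^{-s/(2\theta)}$, and that some $\mathbf n\in\Z^s$ satisfies
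\begin{equation}\label{eq:n}
|t\mu_i^{\theta-1}-n_i|\leq\Theta H^{\epsilon-1}\qquad(1\leq i\leq s).
\end{equation}

If $\mathbf n=\mathbf0$, then $q\beta\ll H^{3\omega}/T$ and $\alpha\in\fM$. So $\mathbf n\neq\mathbf0$, and $|\mathbf n|_*\ll\Theta H^\epsilon=o(\ell_2)$. By \eqref{eq:three}, all such vectors are multiples of a single one, and $\Theta\gg H^\epsilon$. For $\Theta\in[\Theta_0,2\Theta_0)$ there are $O(\Theta_0)$ choices of $\mathbf n$ and $O(\Theta_0^2)$ choices of $a/q$. For each choice, \eqref{eq:n} confines $\beta$ to an interval of length $O(\Theta_0H^\epsilon/T)$. These $\alpha$ therefore contribute $O(H^\epsilon\Theta_0^{4-s/(2\theta)})$. For $s\geq12\theta$, the sum over dyadic $\Theta_0\gg H^\epsilon$ is $O(H^{-\epsilon})$, as claimed.

It remains to bound the dimension of the sets on which one of the conditions \eqref{eq:three} fails for infinitely many $P$.

By Lemma \ref{lem:resmeas}, $\cR_2(H)$ is covered by $O(\varrho^{-(1-2\gamma+8\omega\gamma)s-1})$ cubes of side $\varrho=H^{-1/\gamma}$. As $\sum_HH^{-1/\gamma}$ converges, the first set has dimension at most $(1-2\gamma+4\omega)s+2$. This is less than $\Delta s$ for large $s$, since $\Delta=1-2\gamma+20\omega$.

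A non-zero integer vector with $|\mathbf n|_*<H$ has $n_s\neq0$. If $\ell_1<H^{2\epsilon}$, there is consequently $1\leq q\leq PH^{2\epsilon-2}$ with $\max_i\|q\zeta_i\|\leq H^{2\epsilon-1}$. So the second set lies in $\mathcal W(v)$ for every $v<\gamma(1-2\epsilon)/(1-2\gamma+2\epsilon\gamma)$. By \eqref{eq:jarnik} its dimension is at most $\Delta s+O(\epsilon)$.

Finally suppose that $\ell_2<H^{3\omega}$, and put $B=PH^{3\omega-2}$ and $\eta=H^{3\omega-1}$. There are independent vectors $\mathbf n,\mathbf n'\in\Z^s$, with last coordinates $q,q'$ satisfying $1\leq q'\leq q\leq B$, such that $|n_i-q\zeta_i|\leq\eta$ and $|n_i'-q'\zeta_i|\leq\eta$. The integers $qn_i'-q'n_i$ are multiples of $g=(q,q')$ of size at most $2q\eta$, and they are not all zero. Hence $g\leq2q\eta$, and each of them has $O(q\eta/g)$ possible values. Each value leaves $g$ classes modulo $q$ for $n_i$, and $n_i\ll q$. Summing over $q'$, we see that for a given $q$ the point $\bz$ lies in one of $O(q(q\eta)^{s-1})$ cubes of side $2\eta/q$. Now
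\[ \sum_{q\leq B}q(q\eta)^{s-1}(\eta/q)^{\Delta s}\leq B^{s+1-\Delta s}\eta^{s-1+\Delta s}\ll P^{1-(1-6\omega)\gamma s}, \]
which is summable over $P$ for large $s$. The third set thus has dimension at most $\Delta s$.

The conditions imposed on $s$ do not involve $\epsilon$, so we may let $\epsilon\to0$.
\end{proof}

\section{Major Arcs and Completion of the Proofs}\label{sec:maj}

We may assume that $s\geq4\theta$. Then $\mathfrak S(R)\asymp1$, by \cite[Theorems 4.3 and 4.6]{Vaughan}.

\begin{lemma}\label{lem:major}
Let $\bxi\in\cI^s$, and put $c_i=\theta(\xi_i/P)^{\theta-1}$ and $v=(R-\sum\xi_i^\theta)/T$. Let $\rho$ be the convolution of the $s$ functions $c_i^{-1}\chi(\,\cdot\,/c_i)$. Then
\[ D(R;\fM)=K(0)\mathfrak S(R)\rho(v)+O(Q^{-1}). \]
\end{lemma}

\begin{proof}
Suppose that $\theta\in\N$, and write $S(q,a)=\sum_{x\bmod q}e(ax^\theta/q)$. Modulo $1$, the set $\fM$ is the disjoint union of the arcs $\alpha=a/q+\beta/T$ with $q\leq Q$, $(a,q)=1$ and $|\beta|\leq Q/q$. Linearizing $\beta(\xi_i+y)^\theta/T$ in $y$ costs $O(QH/P)=O(Q/H)$. Partial summation then gives
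\[ f(\alpha;\xi_i)=q^{-1}S(q,a)e(\beta\xi_i^\theta/T)\widehat\chi(c_i\beta)+O(Q/H). \]
Since $\fM$ has measure $O(Q^2/T)$, we obtain
\[ D(R;\fM)=\sum_{q\leq Q}A_q\int_{|\beta|\leq Q/q}\prod_{i=1}^s\widehat\chi(c_i\beta)\,e(-\beta v)\d\beta+O(Q^3/H), \]
where $A_q=\sum_{(a,q)=1}(q^{-1}S(q,a))^se(-aR/q)$ is the $q$th term of $\mathfrak S(R)$. By \cite[Theorem 4.2]{Vaughan}, $A_q\ll q^{1-s/\theta}\leq q^{-3}$. Completing the integrals and then the sum costs $O(Q^{-1})$, and the completed integral is $\rho(v)$. If $\theta\notin\N$, the same computation applies to the single arc around $0$, on which $K(\alpha)=K(0)+O(Q/T)$.
\end{proof}

To remove the weights, let $0<\kappa<1/10$. Choose $\chi_-$ equal to $1$ on $|z|\leq1-3\kappa$ and supported in $|z|\leq1-2\kappa$. Choose $\chi_+$ equal to $1$ on $|z|\leq1+2\kappa$ and supported in $|z|\leq1+3\kappa$. Write $D^\pm$ for the corresponding integrals.

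\begin{lemma}\label{lem:compare}
Let $\bl\in\cP_\delta$, $X\leq P\leq3X$ and $H\sim Y$. Suppose that some $\bxi\in\cI^s$ satisfies $|\xi_i-\mu_iX|\leq\kappa Y$ for all $i$, and $|D^\pm(R;\fm)|\leq\kappa$ for both signs. Then for large $R$,
\[ N(R,Y;\bl)=(1+O(\kappa))M(R,Y;\bl), \]
with an implicit constant independent of $\kappa$ and $\bl$.
\end{lemma}

\begin{proof}
By \eqref{eq:count}, $N(R,Y;\bl)$ lies between the two numbers $H^{s-1}P^{1-\theta}D^\pm(R;\R)$. In Lemma \ref{lem:major} we have $v\ll\kappa$ and $K(0)=2\tau+O(\kappa)$. Replace $\chi_\pm$ by the indicator function of $[-1,1]$, replace $c_i$ by $\theta(\mu_iX/P)^{\theta-1}$, and translate one factor of the convolution by $v$. Each factor changes by $O(\kappa)$ in $L^1$, and all the factors are bounded in $L^1$ and $L^\infty$. Hence $\rho(v)=(P/X)^{\theta-1}\mathfrak J(\bl)+O(\kappa)$. Since $\mathfrak J(\bl)\asymp1$ on $\cP_\delta$, the result follows from Lemma \ref{lem:major} and \eqref{eq:triv}.
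\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Take $C=C_1+1$, $P=\lceil X\rceil$, $H=\lfloor P^\gamma\rfloor$ and $\xi_i=\lfloor\mu_iP\rfloor$. The hypotheses of Lemma \ref{lem:ae} hold with $s-1$ in place of $s$, and a null set of $(\mu_1,\ldots,\mu_{s-1})$ corresponds to a null set in $\cP$. So for almost every $\bl\in\cP_\delta$ we have $D^\pm_{\{1,\ldots,s-1\}}(u;\fm)\ll H^{-1}$ for all admissible $u$ and all large $P$. By \eqref{eq:conv}, the same bound holds for $D^\pm(R;\fm)$. Now apply Lemma \ref{lem:compare}, and let $\kappa$ and $\delta$ run through sequences tending to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For a suitable $C_0$ we have $s\geq s_1+4000\theta$. It is enough to work on $\cP_\delta$ for each fixed $\delta$. Put $P=\lceil2X\rceil$ and $\Lambda=Y^{s-1}X^{1-\theta}$. A given point of $\Z^s$ lies within $Y$ of $X\bmu$ in every coordinate only for a set of $\bl$ of measure $O((Y/X)^{s-1})$.

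Suppose that $\Lambda\to0$. Every solution of \eqref{eq:main} then lies in $\cI^s$. Using the weight $\chi_+$ and \eqref{eq:mv1}, we see that the number of $\mathbf x\in\cI^s$ with $|\sum x_i^\theta-R|<\tau$ is
\[ \ll P^s\int_\R|S_{0,0}(\alpha,0)|^s|K(\alpha)|\d\alpha\ll X^{s-\theta}. \]
Hence $N(R,Y;\bl)>0$ only on a subset of $\cP_\delta$ of measure $O(\Lambda)$.

Suppose that $\Lambda\to\infty$. Since $(s-1)/\theta>\theta-1$ and $N$ increases with $Y$, we may assume that $Y\leq X^{1/\theta}$. Put $H=\lfloor Y\rfloor$, fix $\kappa$, and call $\bxi\in\cI^s$ \emph{bad} if $|D^\pm(R;\fm)|>\kappa$ for either sign. By Lemma \ref{lem:variance} there are $o(X^{s-1}Y)$ bad points. For each $\bl$, the cube $|\xi_i-\mu_iX|\leq\kappa Y$ contains $\gg Y^s$ points of $\cI^s$. The set of $\bl$ for which all of them are bad therefore has measure
\[ \ll Y^{-s}\cdot o(X^{s-1}Y)\cdot(Y/X)^{s-1}=o(1). \]
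Lemma \ref{lem:compare} applies to every other $\bl\in\cP_\delta$. As $\kappa$ is arbitrary, $N/M\to1$ in measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Choose $P$, $H$ and $\bxi$ as in the proof of Theorem \ref{thm:all}. Apply Lemmas \ref{lem:dim} and \ref{lem:compare}, with $\kappa$ and $\delta$ running through sequences tending to $0$. The asymptotic formula then holds outside a countable union of sets of dimension at most $s(1-2\gamma)/(1-\gamma)$. The set where it fails contains $\mathcal E(\gamma)$, and Section \ref{sec:neg} gives the matching lower bound for $\dim_{\rm H}\mathcal E(\gamma)$.
\end{proof}

\end{document}
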